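\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\eff}{\mathbf{eff}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{{\bf Motivic slices and bar constructions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
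The slices of a motivic $E_\infty$-ring spectrum form a graded $E_\infty$-ring spectrum,
and the slices of its modules form graded modules.
Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r proved this for an axiomatic class of filtrations.
In this paper we derive their theorem from a formula.
The slice tower is modeled by a filtered bar construction on which the given operad acts by relabeling.
The slices are its strict quotients, and the algebra and module identities hold on the nose.
No multiplicative structure has to be lifted, localized or rectified.
Two appendices recall tensor products of modules and supply a small object argument.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to give an elementary proof that Voevodsky's filtration
\[
\cdots\subset\Sigma_T^{q+1}\SH(S)^{\eff}\subset\Sigma_T^{q}\SH(S)^{\eff}\subset\cdots
\]
of the motivic stable homotopy category \cite{Voe} respects highly structured algebras and modules.
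The theorem is due to Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite[Theorems 5.1 and 5.2]{GRSO},
following work of Pelaez \cite{Pel} on pairings of slices.
It concerns a multiplicative family of subcategories $\caC_q$ in the homotopy category of a stable monoidal model category $\caM$.
We prove it in that generality, including the statements about exactness, tensor products and cellular modules.

The proof in \cite{GRSO} moves an algebra structure first across a Bousfield colocalization and then across a Bousfield localization.
Each step solves a lifting problem for a cofibrant operad.
Modules require a separate comparison of localized module categories.
Today one argues with $\infty$-categories; see Bachmann--Hoyois \cite[\S13]{BH},
and Carrick \cite[\S4]{Car} for a treatment of slice towers as filtered objects.
The slice tower is a right adjoint of a symmetric monoidal functor, and passage to the associated graded is symmetric monoidal.
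That argument is brief because its coherence problems are solved by general theorems:
the construction of the monoidal $\infty$-category underlying $\caM$, Day convolution,
and the lax monoidal structure on a right adjoint \cite{HA}.
To return to algebras and strict modules in $\caM^\Z$ one also needs a rectification theorem, as in \cite{PS}.

In our proof these coherence problems do not arise.
For a fibrant object $X$ we form the bar construction $F_qX$ on the chains
\[
K_0\longrightarrow K_1\longrightarrow\cdots\longrightarrow K_p\longrightarrow X,\qquad K_j\in\caC_q .
\]
An extra degeneracy shows that it is the $q$th stage of the slice tower, so the $q$th slice is $F_qX/F_{q+1}X$.
Chains are multiplied by smashing them term by term.
To make a given operad $\caO$ act, we label the $K_j$ by formal words in the vertices of $\caO$,
and let a $p$-simplex of $\caO$ act on the $j$th label through its $j$th vertex.
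The only coherence theorem needed for this action is Mac\,Lane's.
One formula then treats algebras, modules, maps and pairings.
It applies to every $\Sigma$-cofribant operad without replacing the operad, it is strictly functorial,
and it does not require $\caM$ to be proper.

The ingredients have well-known precursors.
Approximating an object by a homotopy colimit of small cofibrant objects is the method of Dugger \cite[\S4]{Dug}.
Acting through vertices is how the Barratt--Eccles operad acts on the nerve of a permutative category \cite{May}
and on homotopy colimits over the category of finite sets and injections \cite{Sch}.
Related strictifications over other operads appear in \cite{GMMO} and \cite{Len}.
The passage from a multiplicative tower to its associated graded is the same as in the $\infty$-categorical proof.
Our contribution is to combine these into a strictly multiplicative model of the slice tower.

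The paper is arranged as follows.
Section~\ref{sec:setup} fixes the axioms, and Section~\ref{sec:bar} contains the construction.
The main theorems are stated in Section~\ref{sec:main}.
They are proved there, except for the assertion on cellular motivic modules, which is the subject of Section~\ref{sec:mot}.
Appendix~\ref{app:mod} recalls the derived categories of modules that occur in the statements.
Appendix~\ref{app:small} makes the choice of the objects $K_j$ independent of $X$.
No result of \cite{GRSO} is used.

\section{Axiomatic setup}\label{sec:setup}

Throughout, $(\caM,\wedge,\unit)$ is a symmetric monoidal model category which is stable, combinatorial and simplicial,
and $\unit$ is cofibrant.
We write $\otimes$ for the action of simplicial sets and $\Map$ for the enrichment.
As usual these are compatible with $\wedge$, so that $\wedge$ and its constraints are simplicial.
The category $\caM^\Z$ of graded objects has the product $(X\wedge Y)(q)=\bigvee_{i+j=q}X(i)\wedge Y(j)$.

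Let $\caC$ be the homotopy category of $\caM$, with morphism groups $[-,-]$.
We are given full subcategories $\caC_q$, $q\in\Z$, closed under isomorphisms, such that:
\begin{itemize}
\item[(a)] each $\caC_q$ is the closure of a set $\mathscr K_q$ under homotopy colimits and extensions;
\item[(b)] $\caC_{q+1}\subset\caC_q$;
\item[(c)] $\unit\in\caC_0$ and $\caC_i\wedge\caC_j\subset\caC_{i+j}$.
\end{itemize}
These are the axioms of \cite[\S2.1]{GRSO}.

Let $\caC_q^\perp$ consist of the $Z$ with $[K,Z]=0$ for all $K\in\caC_q$.
A map $Y\to X$ is a \emph{$q$-cover} if $Y$ lies in $\caC_q$ and its cone lies in $\caC_q^\perp$.
Since $\caC_q$ is closed under suspension,
a $q$-cover induces a weak equivalence on derived mapping spaces out of any $K\in\caC_q$.
Thus $q$-covers are unique up to unique isomorphism and functorial on $\caC$.
They exist by Lemma~\ref{lem:small}(i).
Write $c_qX\to X$ for the $q$-cover and $l_qX$ for its cone.
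The induced map $c_{q+1}X\to c_qX$ has the universal property of a $(q+1)$-cover.
Its cone $s_qX=l_{q+1}c_qX$ is the \emph{$q$th slice}, and $s_*X=(s_qX)_{q\in\Z}$ is the \emph{full slice}.

Finally, fix an operad $\caO$ in simplicial sets which is $\Sigma$-cofibrant, that is, $\Sigma_n$ acts freely on $\caO(n)$.
This includes the $E_\infty$- and $A_\infty$-operads, non-symmetric operads being symmetrized.

\section{A filtered bar construction}\label{sec:bar}

In this section we construct a model for the slice tower and define its products.

\subsection{Words}

An \emph{alphabet} is a set $\mathscr A$ of cofibrant objects of $\caM$.
The vertices of $\caO$ form an operad in sets.
Let
\[
W=\coprod_{n\ge0}\caO(n)_0\times_{\Sigma_n}\mathscr A^n
\]
be its free algebra on $\mathscr A$.
The elements of $W$ are called \emph{words}.
The \emph{value} of $w=[\eta;K_1,\dots,K_n]$ is the cofibrant object $\val w=K_1\wedge\dots\wedge K_n$, which is $\unit$ if $n=0$.
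By freeness, two representatives of $w$ differ by a \emph{unique} permutation.
We identify their smash products by the corresponding symmetry isomorphism.

For a vertex $\theta$ of $\caO(n)$, concatenation gives an isomorphism
\[
\tau_\theta\colon\val{w^1}\wedge\dots\wedge\val{w^n}\longrightarrow\val{\theta(w^1,\dots,w^n)}.
\]
For a map $f$ out of an $n$-fold smash product, let $f\sigma$ be obtained by permuting the inputs by $\sigma\in\Sigma_n$,
and $f\circ_ig$ by substituting $g$ into the $i$th input.
Then
\begin{equation}\label{eq:tau}
\tau_1=\mathrm{id},\qquad
\tau_{\theta\sigma}=\tau_\theta\,\sigma,\qquad
\tau_{\theta\circ_i\eta}=\tau_\theta\circ_i\tau_\eta .
\end{equation}
Indeed, the two sides of each equation rearrange the letters in the same way,
so they agree by the coherence theorem for symmetric monoidal categories.

Put $W_q=\{w\in W\mid\val w\in\caC_q\}$.
Axioms (b) and (c) give
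\begin{equation}\label{eq:weights}
W_{q+1}\subset W_q,\qquad\theta(W_{q_1},\dots,W_{q_n})\subset W_{q_1+\dots+q_n}\quad(n\ge0).
\end{equation}

\subsection{Covers and slices}

For $X$ in $\caM$, let $F_qX$ be the geometric realization of the simplicial object
\[
B^q_pX=\coprod_{w_0,\dots,w_p\in W_q}
\Bigl(\Map(\val{w_0},\val{w_1})\times\dots\times\Map(\val{w_p},X)\Bigr)\otimes\val{w_0}.
\]
We call a simplex of the product in parentheses a \emph{chain} $\val{w_0}\to\dots\to\val{w_p}\to X$,
and we call the tensor factor $\val{w_0}$ the \emph{coefficient}.
The face $d_j$ deletes $w_j$.
For $j>0$ it composes the adjacent arrows, and for $j=0$ it applies the first arrow to the coefficient.
Degeneracies repeat a word and insert an identity.
Thus $F_q$ is a simplicial functor, and applying the whole chain to the coefficient defines $\varepsilon\colon F_qX\to X$.
The inclusion $W_{q+1}\subset W_q$ induces a map $F_{q+1}X\to F_qX$ over $X$.
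Set
\[
G_qX=F_qX/F_{q+1}X,\qquad G_*X=(G_qX)_{q\in\Z}.
\]

\begin{lemma}\label{lem:bar}
The following hold for every alphabet.
\begin{itemize}
\item[{\rm(i)}] The map $F_{q+1}X\to F_qX$ is a cofibration between cofibrant objects, and $F_qX\in\caC_q$.
\item[{\rm(ii)}] If $Y\to X$ is a $q$-cover with $X$ and $Y$ fibrant, then $F_qY\to F_qX$ is a weak equivalence.
\item[{\rm(iii)}] If $Y\cong\val w$ for some $w\in W_q$, then $\varepsilon\colon F_qY\to Y$ is a weak equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
Degeneracies do not change $w_0$.
Hence the latching map of $B^q_\bullet X$ in degree $p$ is a coproduct of maps $U'\otimes\val{w_0}\to U\otimes\val{w_0}$,
one for each tuple of words, where $U$ is the simplicial set of chains and $U'\subset U$ consists of the degenerate ones.
So $B^q_\bullet X$ is Reedy cofibrant.
The map $B^{q+1}_\bullet X\to B^q_\bullet X$ includes some of the summands, and the others are also preserved by degeneracies.
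It is therefore a Reedy cofibration.
Now realization is left Quillen for the Reedy structure,
and it computes the homotopy colimit of a Reedy cofibrant object \cite[Chapter 18]{Hir}.
Since every $B^q_pX$ lies in $\caC_q$, this proves (i).

In (ii), each $\Map(\val{w_p},Y)\to\Map(\val{w_p},X)$ is a weak equivalence,
so $B^q_\bullet Y\to B^q_\bullet X$ is a degreewise weak equivalence.
In (iii), appending the word $w$ to a chain is an extra degeneracy for $B^q_\bullet Y\to Y$.
\end{proof}

Suppose $X$ is fibrant and the alphabet contains a fibrant object $Y$ with a $q$-cover $Y\to X$.
Then $Y\leftarrow F_qY\to F_qX$ are weak equivalences over $X$, so $F_qX\to X$ is a $q$-cover.
This already suffices for any given algebra and any set of modules over it.
The next result provides one alphabet for all objects.

\begin{proposition}\label{prop:cover}
There is an alphabet such that $\varepsilon\colon F_qX\to X$ is a $q$-cover for all $q$ and all fibrant $X$.
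Consequently there is a natural isomorphism $G_*X\cong s_*X$ in $\caC^\Z$ for fibrant $X$.
\end{proposition}

\begin{proof}
Take the cardinal $\kappa$ and the functors $Q_q$ of Lemma~\ref{lem:small}.
Let $\mathscr A$ represent the isomorphism classes of cofibrant $\kappa$-presentable objects.
All $\Delta^n\otimes\val w$ are $\kappa$-presentable,
so the functors $\Map(\val w,-)$, and hence $F_q$, preserve $\kappa$-filtered colimits.
By Lemma~\ref{lem:bar}(iii), $F_qQ_qX\to Q_qX$ is a weak equivalence when $X$ is $\kappa$-presentable.
Passing to $\kappa$-filtered colimits, it is one for every $X$.
If $X$ is fibrant, $F_qQ_qX\to F_qX$ is also a weak equivalence, by Lemma~\ref{lem:bar}(ii).
Thus $F_qX\to X$ is isomorphic in $\caC$ to the $q$-cover $Q_qX\to X$.
By Lemma~\ref{lem:bar}(i), $G_qX$ is then the cone of $c_{q+1}X\to c_qX$.
\end{proof}

We fix such an alphabet from now on.
In particular, $G_*$ preserves weak equivalences between fibrant objects.

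\subsection{Products}

\begin{proposition}\label{prop:mult}
For $n\ge0$ and $q=q_1+\dots+q_n$ there are maps of simplicial sets
\[
\caO(n)\times\Map(X_1\wedge\dots\wedge X_n,Y)\longrightarrow\Map(F_{q_1}X_1\wedge\dots\wedge F_{q_n}X_n,F_qY),
\]
written $(\theta,f)\mapsto F(\theta,f)$.
They are compatible with the maps $F_{k+1}\to F_k$, they satisfy
$\varepsilon F(\theta,f)=f(\varepsilon\wedge\dots\wedge\varepsilon)$, and
\begin{equation}\label{eq:mult}
\begin{gathered}
F(1,f)=F_q(f),\qquad F(\theta\sigma,f\sigma)=F(\theta,f)\sigma,\\
F(\theta\circ_i\eta,f\circ_ig)=F(\theta,f)\circ_iF(\eta,g).
\end{gathered}
\end{equation}
They induce operations $G(\theta,f)$ in $\Map(G_*X_1\wedge\dots\wedge G_*X_n,G_*Y)$ which also satisfy \eqref{eq:mult}.
\end{proposition}

\begin{proof}
Let $\theta$ be a $p$-simplex of $\caO(n)$ with vertices $\theta_0,\dots,\theta_p$.
Given chains
\[
\val{w^i_0}\to\dots\to\val{w^i_p}\to X_i\qquad(1\le i\le n)
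\]
with $w^i_j\in W_{q_i}$, put $v_j=\theta_j(w^1_j,\dots,w^n_j)$.
This word lies in $W_q$ by \eqref{eq:weights}.
Smash the chains term by term and identify the $j$th term with $\val{v_j}$ by $\tau_{\theta_j}$.
The result is a chain
\[
\val{v_0}\to\dots\to\val{v_p}\to X_1\wedge\dots\wedge X_n .
\]
For $n=0$ it consists of identities of $\unit$.
Using $\tau_{\theta_0}$ on coefficients, we obtain
\begin{equation}\label{eq:level}
\coprod_{\theta\in\caO(n)_p}B^{q_1}_pX_1\wedge\dots\wedge B^{q_n}_pX_n\longrightarrow B^q_p(X_1\wedge\dots\wedge X_n).
\end{equation}
The face $d_j$ deletes $\theta_j$ and the $w^i_j$ on the left.
On the right it deletes $v_j$, and $\tau_{\theta_j}$ cancels against its inverse.
Likewise, repeating $\theta_j$ and the $w^i_j$ inserts the identity of $\val{v_j}$.
So \eqref{eq:level} is a map of simplicial objects.

Realization carries degreewise smash products to smash products, compatibly with associativity and symmetry.
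(The comparison map comes from the diagonals of the simplices.
By passage to colimits it suffices to check that it is invertible for objects $[p]\mapsto\coprod_{U_p}Z$,
where $U$ is a simplicial set, and these realize to $U\otimes Z$.)
Hence \eqref{eq:level} realizes to a simplicially natural map
\[
\mu\colon\caO(n)\otimes(F_{q_1}X_1\wedge\dots\wedge F_{q_n}X_n)\longrightarrow F_q(X_1\wedge\dots\wedge X_n).
\]
Write $\theta\mapsto\mu_\theta$ for its adjoint.
Taking the $j$th vertex is a map of operads and $W$ is an algebra over the vertices,
so the identities \eqref{eq:tau} for $\tau$ give the same identities for $\mu$.
Define $F(\theta,f)=F_q(f)\mu_\theta$.
Then \eqref{eq:mult} follows from the naturality of $\mu$.
Compatibility with $\varepsilon$ and with the inclusions of summands is visible in \eqref{eq:level}.

Finally, $G_{q_1}X_1\wedge\dots\wedge G_{q_n}X_n$ is the joint cokernel of the $n$ maps into
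$F_{q_1}X_1\wedge\dots\wedge F_{q_n}X_n$ obtained by raising one index $q_i$ by one.
On the source of each of these, $F(\theta,f)$ factors through $F_{q+1}Y$.
This defines $G(\theta,f)$, and the identities pass to the quotients.
\end{proof}

\section{Slices of algebras and modules}\label{sec:main}

We can now prove \cite[Theorems 5.1 and 5.2]{GRSO}.
The derived category $\D(\E)$ of an algebra $\E$ is recalled in Appendix~\ref{app:mod}.
As in \cite{GRSO}, assertions about tensor products of modules refer to the linear isometries operad $\caL$.

\begin{theorem}\label{thm:alg}
If $\E$ is an $\caO$-algebra in $\caM$, then $s_*\E$ is represented by an $\caO$-algebra in $\caM^\Z$
which depends functorially on $\E$.
In particular this holds for $E_\infty$- and $A_\infty$-algebras.
\end{theorem}

\begin{theorem}\label{thm:mod}
Suppose $\M$ and $\N$ are modules over an $E_\infty$- or $A_\infty$-algebra $\E$ in $\caM$.
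\begin{itemize}
\item[{\rm(i)}] The full slice $s_*\M$ is represented, functorially, by a strict $s_*\E$-module in $\caM^\Z$.
This defines a functor $s_*\colon\D(\E)\to\D(s_*\E)$, which is exact if all $\caC_q$ are triangulated subcategories.
\item[{\rm(ii)}] In the $E_\infty$-case this functor is lax symmetric monoidal.
\item[{\rm(iii)}] For the motivic slice filtration, the structure map
\[
s_*\N\wedge_{s_*\E}s_*\M\longrightarrow s_*(\N\wedge_\E\M)
\]
of {\rm(ii)} is invertible whenever one of $\M$, $\N$ is $\E$-cellular.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
After a functorial replacement, $\E$ is cofibrant and fibrant; see (M1) in Appendix~\ref{app:mod}.
Then $G_*\E$ represents $s_*\E$ by Proposition~\ref{prop:cover}.
If $\theta\mapsto\theta_\E$ denotes the action on $\E$, then
\begin{equation}\label{eq:action}
\theta\longmapsto G(\theta,\theta_\E)
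\end{equation}
is an action on $G_*\E$ by \eqref{eq:mult}.
The same identities show that $G_*$ takes algebra maps to algebra maps.
\end{proof}

We keep $\E$ cofibrant and fibrant, which by (M1) and (M3) does not affect its derived category.
Let $\A\to G_*\E$ be a cofibrant replacement of algebras, so that $\D(s_*\E)$ is the homotopy category of $\Mod(\A)$.
Let $r\colon\M\to R\M$ be a functorial fibrant replacement in $\Mod(\E)$, with $r$ a trivial cofibration.

\begin{proof}[Proof of Theorem \ref{thm:mod}\,{\rm(i)}]
Formula \eqref{eq:action}, with the operations $\theta_\M$ of a module in place of $\theta_\E$,
makes $G_*\M$ a strict $G_*\E$-module, naturally in $\M$.
Restricting to $\A$ gives a functor $G_*R\colon\Mod(\E)\to\Mod(\A)$.
It preserves weak equivalences, so it induces the required functor $s_*$.

Suppose the $\caC_q$ are triangulated; then so are the $\caC_q^\perp$.
Apply $F_q$ to a homotopy cocartesian square of fibrant objects, and let $Z$ be the total cofiber of the result.
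Then $Z\in\caC_q$.
On the other hand, $Z[1]$ is the total cofiber of the square formed by the cones of $\varepsilon$,
so it lies in $\caC_q^\perp$.
Hence $Z=0$.
It follows that $G_*R$ preserves homotopy cocartesian squares, since these are detected on underlying objects.
It also preserves weakly contractible objects, and therefore $s_*$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}\,{\rm(ii)}]
Here $\caO=\caL$, and we use the product $\boxtimes$ recalled in (M2).
Formula \eqref{eq:action} in arity one shows that $G_*$ preserves $\caL(1)$-objects.
A map $X_1\boxtimes\dots\boxtimes X_n\to Y$ is an equivariant family $(f_\theta)_{\theta\in\caL(n)}$.
By \eqref{eq:mult}, the family $G(\theta,f_\theta)$ is again equivariant,
and this assignment respects substitution and permutation of families.
The universal family therefore yields a natural, associative and commutative pairing
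\[
G_*X\boxtimes G_*Y\longrightarrow G_*(X\boxtimes Y).
\]
By \eqref{eq:action}, this pairing induces the multiplication of $G_*\E$ and its action on $G_*\M$.
So it passes to the coequalizers defining relative products, and gives
\[
\phi\colon G_*\N\boxtimes_\A G_*\M\longrightarrow G_*(\N\boxtimes_\E\M).
\]
This pairing of $\A$-modules is associative and commutative, and it is unital for $\A\to G_*\E$.

It remains to derive $\phi$.
We regard it as a pairing in $\D(\A)$ by composing with the canonical map from the derived product.
The natural map $\rho=G_*(r)\colon G_*\M\to s_*\M$ is invertible in $\D(\A)$ if $\M$ is fibrant.
So on modules that are cofibrant and fibrant, the equation
\begin{equation}\label{eq:derived}
\psi\circ(\rho\wedge_\A\rho)=\rho\circ\phi
\end{equation}
defines $\psi\colon s_*\N\wedge_\A s_*\M\to s_*(\N\wedge_\E\M)$.
It is natural for module maps, hence it defines a natural transformation on $\D(\E)$.
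By naturality with respect to $r$, equation \eqref{eq:derived} then holds for all cofibrant modules,
including products of such.
As unit we take the isomorphism $\A\to G_*\E\cong G_*\E'\to s_*\E'$,
where $\E'\to\E$ is a trivial fibration from a cofibrant module.
Evaluate an associativity, symmetry or unit diagram for $\psi$ on cofibrant and fibrant modules,
and precompose with the isomorphisms $\rho$.
By \eqref{eq:derived}, the result is the corresponding diagram for $\phi$ followed by $\rho$, so it commutes.
\end{proof}

The construction also identifies \eqref{eq:action} with any structure obtained, as in \cite{GRSO},
by first colocalizing and then localizing.
Let $d\E$ be the graded algebra with $\E$ in every degree.

\begin{proposition}
Let $d\E\leftarrow C\to C'$ be maps of fibrant $\caO$-algebras in $\caM^\Z$
which in degree $q$ represent $\E\leftarrow c_q\E\to s_q\E$.
Then $C'$ and $G_*\E$ are weakly equivalent $\caO$-algebras.
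\end{proposition}

\begin{proof}
For a graded algebra $X$, Proposition~\ref{prop:mult} makes $F^\Delta X=(F_qX(q))_q$ and $G^\Delta X=(G_qX(q))_q$
graded algebras.
We obtain algebra maps
\[
G_*\E\longleftarrow G^\Delta C\longrightarrow G^\Delta C'\longleftarrow F^\Delta C'\longrightarrow C'.
\]
The first two are weak equivalences because $s_q$ inverts $c_q\E\to\E$ and $c_q\E\to s_q\E$.
The last two are weak equivalences because $s_q\E\in\caC_q\cap\caC_{q+1}^\perp$.
\end{proof}

\begin{remark}
For fibrant $\E$ and $\M$, the structures on single covers and truncations can be read off from Proposition~\ref{prop:mult}.
The map $F_0\E\to\E$ is a map of algebras, and the $F_q\M$ form a tower of $F_0\E$-modules over $\M$.
For $i\ge1$, the quotient $F_0\E/F_i\E$ is an algebra and $F_q\M/F_{q+i}\M$ is a module over it.
In particular $s_q\M$ is a strict $s_0\E$-module.
The supplementary results at the end of \cite[\S5]{GRSO} also assert uniqueness of such structures in the homotopy category of operads.
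That assertion is not part of the two theorems above, and we do not reprove it.
\end{remark}

\section{Motivic spectra}\label{sec:mot}

Now let $\caM$ be the category of motivic symmetric spectra over $S$ and $\caC_q=\Sigma^q_T\SH(S)^\eff$.
This is the localizing subcategory generated by the compact objects $\Sigma^q_T\Sigma^\infty_TX_+$,
for $X$ smooth of finite type over $S$.
A sphere $L=S^{a,b}$ lies in $\caC_b$ and its inverse lies in $\caC_{-b}$.
Thus $L\wedge-$ is an autoequivalence taking $\caC_q$ onto $\caC_{b+q}$, and $q$-covers to $(b+q)$-covers.
A module is \emph{$\E$-cellular} if it belongs to the localizing subcategory of $\D(\E)$ generated by the free modules on spheres.
The reduction to spheres in the following proof is the one in \cite{GRSO}.

\begin{proof}[Proof of Theorem \ref{thm:mod}\,{\rm(iii)}]
By compactness $\caC_q^\perp$ is closed under coproducts.
Hence coproducts of $q$-covers are $q$-covers, and the exact functor $s_*$ preserves coproducts.
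By the five lemma, the $\N$ for which $\psi_{\N[k],\M}$ is invertible for all $k$ and $\M$ form a localizing subcategory.
Using symmetry, we may therefore assume that $\N$ is free on a map $x\colon L\to\N$ with $L=S^{a,b}$.

Take $\N$ and $\M$ cofibrant and fibrant, and put $Y=R(\N\boxtimes_\E\M)$.
Let $\theta\in\caL(2)$ and $\pi$ be as in (M4).
In $\caC$, the map $x$ lifts to $\tilde x\colon L\to F_b\N$.
Consider
\[
L\wedge F_q\M\xrightarrow{\ \tilde x\wedge1\ }F_b\N\wedge F_q\M\xrightarrow{\ F(\theta,r\pi)\ }F_{b+q}Y .
\]
This is a map between $(b+q)$-covers, lying over the isomorphism $L\wedge\M\cong Y$ of (M4).
So it is an isomorphism.
The maps for $q+1$ and $q$ are part of a map of cofiber sequences,
whose third component $L\wedge G_q\M\to G_{b+q}Y$ is then an isomorphism too.
Place $L$ in degree $b$ and let $y\colon L\to s_*\N$ be the image of $\tilde x$.
Since $G(\theta,r\pi)=\rho\phi\pi$, we have shown that the composite
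\[
L\wedge s_*\M\xrightarrow{\ \pi(y\wedge1)\ }s_*\N\wedge_\A s_*\M\xrightarrow{\ \psi\ }s_*(\N\wedge_\E\M)
\]
is invertible for every $\M$.
For $\M=\E$ the map $\psi$ is invertible by unitality, so $s_*\N$ is free on $y$ by (M4).
Therefore the first map is invertible for every $\M$, and hence so is $\psi$.
\end{proof}

\appendix

\section{Modules and their tensor products}\label{app:mod}

This appendix lists the standard facts that give meaning to $\D(\E)$ and $\wedge_\E$.
They hold in both $\caM$ and $\caM^\Z$ and do not involve the subcategories $\caC_q$.
For (M1) see \cite{Spi}, \cite[Theorem 12.3.A]{Fre} and \cite{BM}.
Items (M2)--(M4) are the tensor product of \cite{EKMM}, in the simplicial form of \cite{Spi} used in \cite{GRSO}.

A \emph{strict module} over an $\caO$-algebra $\A$ is an object $\M$ with operations $\theta_\M$,
depending simplicially on $\theta\in\caO(n)$, which have one input and the output in $\M$ and the other inputs in $\A$.
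They respect the unit, permutations and substitution.
For left modules over an $A_\infty$-algebra one uses only the operations in which $\M$ comes last.

\begin{itemize}
\item[(M1)]
The $\caO$-algebras form a semi model category with functorial factorizations.
In particular, each algebra is joined to a cofibrant and fibrant one by a natural zig-zag of weak equivalences.
For cofibrant $\A$, the modules form a cofibrantly generated stable model category $\Mod(\A)$,
whose forgetful functor preserves homotopy limits and colimits.
In both cases weak equivalences and fibrations are the underlying ones.
A weak equivalence of cofibrant algebras induces a Quillen equivalence by extension and restriction.
One defines $\D(\E)$ as the homotopy category of modules over a cofibrant replacement of $\E$.

\item[(M2)]
Let $\caL$ be the singular complex of the linear isometries operad.
Objects with an action of the monoid $\caL(1)$ have an associative and commutative product $\boxtimes$ with
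\[
X_1\boxtimes\dots\boxtimes X_n=\caL(n)\otimes_{\caL(1)^n}(X_1\wedge\dots\wedge X_n),\qquad n\ge1 .
\]
So a map of $\caL(1)$-objects $X_1\boxtimes\dots\boxtimes X_n\to Y$ is a simplicial map $\theta\mapsto f_\theta$
from $\caL(n)$ to $\Map(X_1\wedge\dots\wedge X_n,Y)$,
equivariant for $\caL(1)$ on the left and $\caL(1)^n$ on the right.
Substitution and permutation of such maps are characterized by
$(f\circ_ig)_{\theta\circ_i\eta}=f_\theta\circ_ig_\eta$ and $(f\sigma)_{\theta\sigma}=f_\theta\sigma$.
The $\caL$-algebras and their modules are the unital commutative $\boxtimes$-algebras and their modules,
with structure maps given by the families $\theta_\A$ and $\theta_\M$.

\item[(M3)]
The module $\N\boxtimes_\A\M$ is the coequalizer of $\N\boxtimes\A\boxtimes\M\rightrightarrows\N\boxtimes\M$.
For cofibrant $\A$ this is a Quillen bifunctor.
Its derived functor $\wedge_\A$ makes $\D(\A)$ closed symmetric monoidal,
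with unit $\A$ and unit constraint induced by the action $\A\boxtimes_\A\M\to\M$.
The equivalences in (M1) are symmetric monoidal.

\item[(M4)]
A fixed vertex $\theta$ of $\caL(2)$ gives a natural map $\pi\colon\N\wedge\M\to\N\boxtimes_\A\M$ of underlying objects,
and likewise for the derived products.
The derived free module on $L$ is $L\wedge\A$, and $\pi$ induces the usual isomorphism $L\wedge\M\cong(L\wedge\A)\wedge_\A\M$.
Call $\N$ \emph{free on} $x\colon L\to\N$ if the adjoint $L\wedge\A\to\N$ is invertible in $\D(\A)$.
In that case $\pi(x\wedge1)\colon L\wedge\M\to\N\wedge_\A\M$ is invertible for all $\M$.
Conversely, by naturality of $\pi$, invertibility for $\M=\A$ implies that $\N$ is free on $x$.
\end{itemize}

\section{Small objects and covers}\label{app:small}

We quote two facts about cardinals.
In a combinatorial model category, $\kappa$-filtered colimits of weak equivalences are weak equivalences
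for all sufficiently large regular $\kappa$ \cite[Proposition 2.3(ii)]{Dug}.
An accessible functor between locally presentable categories preserves $\kappa$-presentable objects
for arbitrarily large regular $\kappa$ \cite[Theorem 2.19]{AR}.
The construction of $Q_q$ below is the familiar cell attachment argument for $t$-structures; compare \cite{AJS}.

\begin{lemma}\label{lem:small}
There are functors $Q_q\colon\caM\to\caM$, natural fibrations $Q_qX\to X$ and a regular cardinal $\kappa$ such that:
\begin{itemize}
\item[{\rm(i)}] $Q_qX$ is cofibrant and lies in $\caC_q$, and $Q_qX\to X$ is a $q$-cover if $X$ is fibrant;
\item[{\rm(ii)}] $\caM$ is locally $\kappa$-presentable, and $\kappa$-filtered colimits preserve weak equivalences and commute with the $Q_q$;
\item[{\rm(iii)}] the $\kappa$-presentable objects include $\unit$ and are closed under $\wedge$, $\Delta^n\otimes-$ and the $Q_q$.
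\end{itemize}
\end{lemma}

\begin{proof}
For each $K\in\mathscr K_q$ choose a cofibrant model $K'$ of $K[-1]$.
Factor $0\to X$ as $0\to Q_qX\to X$ by the small object argument for the generating trivial cofibrations together with the maps
\[
\partial\Delta^n\otimes K'\longrightarrow\Delta^n\otimes K',\qquad n\ge1 .
\]
The cofibers of all these maps are $0$ or $K[n-1]$ in $\caC$, so the cofibrant object $Q_qX$ lies in $\caC_q$.
The map $Q_qX\to X$ is a fibration.
If $Z$ is its fiber, the lifting property shows that each $\Map(K',Z)$ is contractible.
Thus $[K[m],Z[1]]=0$ for all $m\ge0$ and $K\in\mathscr K_q$.
The class of objects $K$ with this vanishing property is closed under homotopy colimits and extensions,
so $Z[1]\in\caC_q^\perp$.
For fibrant $X$, the object $Z[1]$ is the cone of $Q_qX\to X$.
This proves (i).

Choose a regular $\lambda$ such that $\caM$ is locally $\lambda$-presentable,
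and such that all $\Delta^n\otimes\unit$ and all sources and targets of the maps used above are $\lambda$-presentable.
Run the small object arguments for $\lambda$ steps.
Each step is built from colimits and sets of maps out of $\lambda$-presentable arrows,
so the $Q_q$ preserve $\lambda$-filtered colimits.
By the two quoted facts there is a regular $\kappa\ge\lambda$ for which (ii) holds and the accessible functor
\[
(X,Y)\longmapsto(X\wedge Y)\vee\bigvee_{q\in\Z}Q_qX
\]
preserves $\kappa$-presentable objects.
Wedge summands are retracts, and $\Delta^n\otimes X\cong(\Delta^n\otimes\unit)\wedge X$.
This gives (iii).
\end{proof}

\end{document}
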